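\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\W}{\mathbf W}
\newcommand{\SYM}{\mathbf{SYM}}
\newcommand{\LAZY}{\mathbf{LAZY}}

\title{A Khintchine inequality for bounded summands, and the optimal\\
low-degree weight of halfspaces under symmetric product distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De, Diakonikolas and Servedio proved that on the uniform Boolean cube every linear
threshold function has Fourier weight at least $1/2+c$ on levels $0$ and $1$.
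We determine what becomes of this theorem when the random signs are replaced by
arbitrary independent symmetric random variables.
\begin{enumerate}
\item The optimal constant is exactly $1/2$. No moment assumption is needed.
\item If each possible absolute value of each variable has probability at least $p$, the
optimal constant is $1/2+\Theta(p)$. The case $p=1$ is the theorem of De, Diakonikolas
and Servedio. On $\{-1,0,1\}^n$ with density $p$ of nonzero entries, the constant is
$1/2+p/4+O(p^2)$.
\end{enumerate}
The main tool is a new inequality for sums of bounded symmetric variables, which
contains Szarek's sharp Khintchine inequality. We also prove the lower bound $1/3$ for
all product distributions, and $5/9$ for the uniform cube.
\end{abstract}

\section{Introduction}

A halfspace on the uniform cube is well correlated with a linear function, namely the
one that defines it. This is a consequence of the Khintchine inequality, and it underlies
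the lower bounds of \cite{GL,DDS,FW} on the low-degree weight of halfspaces. For other
distributions the Khintchine constant can be arbitrarily small. We show that the
conclusion nevertheless holds for every symmetric product distribution, and we find the
best constant.

\subsection{Background and problem statement}

Let $X_1,\dots,X_n$ be independent real random variables. A \emph{linear threshold
function} (LTF) is a function $f=\sign(\sum_i w_iX_i-\theta)$, where $\sign(0)=1$. Its
weight on levels $0$ and $1$ is
\[
\W^{\le1}[f]=(\E f)^2+\sum_{i=1}^n\Var\big(\E[f\mid X_i]\big).
\]
For uniform signs this is $\widehat f(\emptyset)^2+\sum_i\widehat f(i)^2$.

\begin{definition}
For a class $\mathcal C$ of product distributions, the \emph{BKS constant}
$\W^{\le1}[\mathcal C]$ is the infimum of $\W^{\le1}[f]$ over all $n$, all distributions
in $\mathcal C$ and all LTFs $f$. We consider three classes, for $0<p\le1$.
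\begin{itemize}
\item $\SYM$: each $X_i$ is symmetric about $0$. The laws may differ.
\item $\SYM_p$: in addition, each $|X_i|$ takes finitely many values, each with
probability at least $p$.
\item $\LAZY_p$: each $X_i$ is $0$ with probability $1-p$, and a uniform sign otherwise.
\end{itemize}
\end{definition}

The class $\SYM_1$ gives the classical problem on the uniform cube. Benjamini, Kalai and
Schramm \cite{BKS} conjectured that $\W^{\le1}[\SYM_1]=2/\pi$; see also
\cite[Chapter~5]{OD}. Gotsman and Linial \cite{GL} obtained the lower bound $1/2$ from
Szarek's inequality \cite{Sz}. De, Diakonikolas and Servedio \cite{DDS} raised it to
$1/2+c$ for an absolute constant $c>0$. The best value we have found in the literature is
$0.55100929$, due to Fang and Wang \cite{FW}. Keller and Klein \cite{KK} found the order
of the level-$1$ weight of biased halfspaces on the uniform cube.

For other distributions, Blais, O'Donnell and Wimmer \cite{BOW} extended Peres's noise
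sensitivity bound \cite{Pe} to all product spaces. This controls the weight above a large
level. Eskenazis, Nayar and Tkocz \cite{ENT} proved a form of Szarek's inequality for
laws close to that of a random sign. We know of no earlier result that determines
$\W^{\le1}[\SYM]$.

\subsection{Our results}

\noindent{\bf The BKS constant of symmetric distributions.}

\begin{theorem}[Symmetric distributions]\label{thm:main}
$\W^{\le1}[\SYM]=1/2$.
\end{theorem}

So the gain over $1/2$ in \cite{DDS} cannot be made independent of the distribution. Our
second theorem gives its exact order.

\begin{theorem}[The gain over $1/2$]\label{thm:gain}
There is an absolute constant $c>0$ such that for all $0<p\le1$,
\[
\frac12+cp\ \le\ \W^{\le1}[\SYM_p]\ \le\ \frac1{2-p}.
\]
Moreover $\W^{\le1}[\LAZY_p]=\frac12+\frac p4+O(p^2)$ as $p\to0$.
\end{theorem}

\noindent{\bf Arbitrary product distributions.}
The next result has a short, separate proof. Its first part is used in the proof of
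Theorem~\ref{thm:gain}. Its second part improves slightly on \cite{FW}.

\begin{theorem}\label{thm:third}
Under any product distribution, every LTF has $\W^{\le1}[f]\ge1/3$. On the uniform cube,
every LTF has $\W^{\le1}[f]\ge5/9$.
\end{theorem}

\subsection{Our techniques for Theorems~\ref{thm:main} and~\ref{thm:gain}}

Let $f=\sign(S)$ with $S=\sum_iX_i$. The argument of \cite{GL} tests $f$ against a
multiple of $S$ and gives $\W^{\le1}[f]\ge(\E|S|)^2/\E S^2$. For a single lazy variable
this ratio is only $p$. We test instead against $\sum_i\lambda(|X_i|)X_i$, where the
slope $\lambda$ is a nonincreasing function. Choosing the best $\lambda$ is an isotonic
regression problem in the sense of \cite{ABERS}.

We build the distribution by inserting its values in increasing order of size, and show
that the value of the best test never falls below $1/2$. The slope on the newest value is
bounded below by the ratio $\E|S|/\E S^2$ of some sum of large terms. The following
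inequality says that this slope is large enough.

\begin{theorem}[Khintchine inequality for bounded summands]\label{thm:kh}
There are absolute constants $c_0,C>0$ with the following property. Let $X_1,\dots,X_n$
be independent symmetric variables with $|X_i|\le1$, not all zero, and let
$S=\sum_iX_i$. Put
\[
K=\E|S|,\quad V=\E S^2,\quad v=\E X_1^2,\quad g=\E(|S-X_1|-1)_+,\quad
\tau=\min\{1,K/V\}.
\]
Then $Q:=2\tau(1+g)-\tau^2(1-v)-1$ satisfies
\[
\text{\rm(a)}\ \ Q\ge c_0\min\{v,\,1-v+g\},\qquad\qquad
\text{\rm(b)}\ \ Q\ge v-Cv^2.
\]
\end{theorem}

Theorem~\ref{thm:main} needs only $Q\ge0$. If $|X_1|=1$, then $v=1$ and $K=1+g$. Since
$K^2/V\ge\tau K$, part (a) gives the following.

\begin{corollary}\label{cor:sz}
If $|X_1|=1$ in Theorem~\ref{thm:kh}, then $K^2/V\ge\frac12+\frac{c_0}2\min\{1,g\}$.
\end{corollary}

When all the $|X_i|$ are constant, this contains Szarek's inequality.

\medskip
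\noindent{\bf Discussion.}
Two natural statements are not proved here. One is the $2/\pi$ conjecture on the uniform
cube. The other is Theorem~\ref{thm:main} without the symmetry assumption. By
Theorems~\ref{thm:main} and~\ref{thm:third}, the BKS constant of the class of all
product distributions lies in $[1/3,1/2]$. We expect it to be $1/2$.

\section{Mathematical Preliminaries}

\subsection{The orthogonal decomposition}

A square-integrable function of independent variables has an orthogonal (Efron--Stein)
decomposition $f=\sum_{T\subseteq[n]}f_T$, with
$\E[f\mid X_i:i\in R]=\sum_{T\subseteq R}f_T$; see \cite[Chapter~8]{OD}. Write
$\W^k[f]=\sum_{|T|=k}\E f_T^2$. Then $\W^{\le1}[f]=\W^0[f]+\W^1[f]$ is the squared norm
of the projection of $f$ onto the functions $L=\sum_iL_i(X_i)$. In particular
$\W^{\le1}$ is continuous on $L^2$, and for every such $L$,
\begin{equation}\label{eq:test}
\W^{\le1}[f]\ge2\E[fL]-\E L^2.
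\end{equation}
If $f$ depends on each $X_i$ only through some function of $X_i$, then $\W^{\le1}[f]$ is
the same for either set of variables. We may therefore absorb the weights $w_i$ into the
$X_i$.

\subsection{Reduction to systems}

A \emph{system} is a finite family $X=(X_i)$ of independent, symmetric, finite-valued
variables whose sum $S$ is never zero. We write $\W(X)=\W^{\le1}[\sign(S)]$.

\begin{fact}\label{fact:red}
It suffices to prove the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:gain} for
systems. The system is obtained from finite-valued variables of the given class, after
absorbing the weights, by adding one variable $X_0$ with $|X_0|$ constant.
\end{fact}

\begin{proof}
Let $f=\sign(S-\theta)$. Lowering $\theta$ slightly changes $f$ arbitrarily little in
$L^2$, so we may assume $\theta\ne0$ and $\Pr[S=\theta]=0$. We may then approximate each
$X_i$ by finite-valued odd functions of $X_i$, and move $\theta$ again if necessary. For
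finite-valued variables, $f$ need not be changed at all.

Let $X_0=-\theta\epsilon_0$, where $\epsilon_0$ is an independent uniform sign. Then
$S+X_0\neq0$, and $\tilde f=\sign(S+X_0)=\epsilon_0f(\epsilon_0X)$. We have
$\E\tilde f=0$ and $\E[\tilde f\mid X_0]=\epsilon_0\E f$. For $i\geq1$,
$\E[\tilde f\mid X_i]$ is the odd part of $\E[f\mid X_i]$. Hence
$\W^{\le1}[\tilde f]\le\W^{\le1}[f]$.
\end{proof}

\begin{fact}\label{fact:cond}
Let $X'$ be the system $X$ conditioned on an event $\bigcap_i\{|X_i|\in E_i\}$ of
probability $P>0$. Then $\W(X)\ge P^2\,\W(X')$.
\end{fact}

\begin{proof}
By symmetry, $\W(X)=\sum_i\E F_i(|X_i|)^2$, where $F_i(y)=\Pr[|S-X_i|<y]$. Let $F_i'$ be
the same function for $X'$, and let $q_i=\Pr[|X_i|\in E_i]$. Then
$F_i\ge(P/q_i)F_i'$. So $\E F_i(|X_i|)^2\ge q_i(P/q_i)^2\E F_i'(|X_i'|)^2$, and
$q_i\le1$.
\end{proof}

\subsection{A probabilistic fact}

The following is a consequence of the zero-bias identity of Stein's method \cite{GR}.

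\begin{fact}\label{fact:stein}
Let $Y=\sum_jY_j$ be a sum of independent symmetric variables with $|Y_j|\le1$. Let
$\psi$ be odd and continuous, and let $\chi$ be convex and nondecreasing on
$[0,\infty)$. Suppose that $\psi(s+y)-\psi(s-y)\le2y\chi(s)$ for all $s\ge0$ and
$0\le y\le1$. Then $\E[Y\psi(Y)]\le\E Y^2\cdot\E\chi(|Y|)$.
\end{fact}

\begin{proof}
Put $T=Y-Y_j$ and $y=|Y_j|$. Averaging over the sign of $Y_j$ gives
\[
\E[Y_j\psi(Y)]=\tfrac12\E\big[y\big(\psi(T+y)-\psi(T-y)\big)\big].
\]
The difference is an even function of $T$, so the right side is at most
$\E Y_j^2\cdot\E\chi(|T|)$. By Jensen's inequality $\E\chi(|T|)\le\E\chi(|Y|)$. Sum over
$j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:kh}: A Khintchine inequality for bounded summands}
\label{sec:kh}

We use the notation
\[
x=|X_1|,\quad s=|S-X_1|,\quad u=(s-1)_+,\quad V'=V-v=\E s^2,\quad\sigma=\sqrt{1+2V'},
\]
\[
a=\E\max\{x,\min\{s,1\}\},\qquad B=\E[su].
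\]
Thus $g=\E u$ and $v\le a\le1$. By symmetry, $K=\E\max\{x,s\}=a+g$.

\subsection{Warm-up: three moment estimates}

\begin{lemma}\label{lem:mom}
\begin{enumerate}
\item[(i)] $B^2\le gV'(K+g)$.
\item[(ii)] $\E u^2\le g\sigma$. Consequently $B\le g(1+\sigma)$ and
$V'\le a+g(2+\sigma)$.
\item[(iii)] $V-K\le B+va$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) we apply Fact~\ref{fact:stein} to $Y=S-X_1$.

(i) Take $\psi(z)=z(|z|-1)_+$ and $\chi(s)=s+(s-1)_+$. If $s\le1$, then $\psi(s-y)=0$
and $\psi(s+y)\le2sy$, because $(s+y-1)_+\le sy$. If $s\ge1$, then
$\psi(s-y)\ge(s-y)(s-y-1)$, so $\psi(s+y)-\psi(s-y)\le2y(2s-1)$. Hence
$\E[s^2u]\le V'(\E s+g)\le V'(K+g)$. By Cauchy--Schwarz, $B^2\le g\,\E[s^2u]$.

(ii) Take $\psi$ odd with $\psi(s)=u(u-1)$ for $s\geq0$, where $u=(s-1)_+$, and take
$\chi(s)=2u$. If $s\le1$, then $\psi(s+y)\le0=\psi(s-y)$. If $s\ge1$ and $y\le u$, the
difference $\psi(s+y)-\psi(s-y)$ equals $2y(2u-1)$. If $s\ge1$ and $y>u$, it equals
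$(u+y)(u+y-1)\le2yu$. So the hypothesis holds. Since $s\psi(s)=u^3-u$, we get
$\E u^3\le g+2V'g=g\sigma^2$. By Cauchy--Schwarz, $\E u^2\le g\sigma$. The consequences
follow from $su=u+u^2$ and $s^2=\min\{s,1\}^2+2u+u^2$.

(iii) We claim that $x^2+s^2-\max\{x,s\}\le su+x^2\min\{s,1\}$. For $s\ge1$ this is an
equality. For $x\le s\le1$, the left side minus the right side is $(1-s)(x^2-s)\le0$. For
$0\le s\le x$, that difference is convex in $s$ and nonpositive at both endpoints. Now
take expectations, using the independence of $x$ and $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kh}}

If $K\ge V$, then $Q=2g+v$ and both claims hold. So assume that $\tau=K/V<1$, and put
$w=(V-K)/K>0$. Then $\tau=1/(1+w)$ and
\begin{equation}\label{eq:Q}
Q=\tau^2\Delta,\qquad\text{where}\quad\Delta=2g(1+w)+v-w^2.
\end{equation}
We first prove that
\begin{equation}\label{eq:Delta}
\Delta\ge\tfrac1{72}\min\{v,\,1-v+g\}.
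\end{equation}
We have $K^2\Delta=2gKV+vK^2-(V-K)^2$. By Lemma~\ref{lem:mom},
\[
(V-K)^2\le gV'(a+2g)+2gva(1+\sigma)+v^2a^2.
\]
Substituting $K=a+g$ and $V=V'+v$ gives
\[
K^2\Delta\ge ga\big(V'-2v(\sigma-1)\big)+3vg^2+v(1-v)a^2.
\]
Now $V'\ge vV'$, and $V'-2(\sigma-1)=\frac12\big((\sigma-2)^2-1\big)\ge-\frac12$.
Therefore
\begin{equation}\label{eq:quad}
K^2\Delta\ge v\big(3g^2-\tfrac12ga+(1-v)a^2\big).
\end{equation}

\noindent{\bf [Case I: $g\ge a/5$.]}
The bracket in \eqref{eq:quad} is at least $g^2/2\ge K^2/72$.

\smallskip
\noindent{\bf [Case II: $g<a/5$ and $v\le4/5$.]}
The bracket is at least $a^2/10\ge K^2/72$.

\smallskip
\noindent{\bf [Case III: $g<a/5$ and $v>4/5$.]}
Here $4/5<a\le1$ and $g<1/5$. Lemma~\ref{lem:mom}(ii) gives
$\sigma^2\le1+2a+4g+2g\sigma$, so
\[
(\sigma-g)^2\le g^2+4g+1+2a\le(g+a+0.9)^2.
\]
The last step holds because the difference is
$a^2-0.2a-0.19-g(2.2-2a)\ge0.29-0.12$. Thus $\sigma\le2g+a+0.9$. Using
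Lemma~\ref{lem:mom} again, and then $a\ge v$, $g/K<1/6$ and $K\le6/5$, we obtain
\[
w\le v+\frac{g(1+\sigma-v)}K\le v+2g+\frac gK\big(2(1-v)-0.1\big)
\le v+2g+\frac{1-v}3-\frac g{12}.
\]
Put $e=(1-v+g)/12$. Since $\sqrt v-v\ge\frac5{12}(1-v)$ for $v\ge4/5$, it follows that
$w\le\sqrt v+2g-e$. Also $e<\sqrt v$. Hence
\[
\Delta=v+2g-w(w-2g)\ge v+2g-(\sqrt v+2g)(\sqrt v-e)\ge e\sqrt v.
\]
This proves \eqref{eq:Delta}, and in particular $Q\ge0$.

\medskip
Next we treat small $\tau$. H\"older's inequality gives
$V^3\le K^2\E S^4\le K^2(V+3V^2)$, so $\tau^2\ge1/(1+3V)$. Thus small $\tau$ forces large
$V$. As the summands are bounded by $1$, the central limit theorem gives
$K^2/V\to2/\pi$ uniformly as $V\to\infty$. Fix $\tau_0\in(0,0.3)$ so that $\tau<\tau_0$
implies $K^2/V\ge0.6$. Since $1+g\ge K$, for $\tau<\tau_0$ we have
\[
Q\ge2K^2/V-\tau^2-1\ge0.1.
\]
Both claims follow in this range, provided $c_0\le0.1$ and $C\ge3$. For $\tau\ge\tau_0$,
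claim (a) follows from \eqref{eq:Q} and \eqref{eq:Delta} with $c_0=\tau_0^2/72$.

It remains to prove (b) for $\tau_0\le\tau<1$. Since $K\le\sqrt V$, we have
$V\le\tau_0^{-2}$. So $\gamma=1/(1+\sigma)$ is bounded below by a positive absolute
constant. From $g^2\le\Pr[s>1]\,\E u^2\le ag\sigma$ we get $a\ge\gamma K$, that is,
$K+g\le(2-\gamma)K$. Lemma~\ref{lem:mom}(iii) gives $B\ge K(w-v)$, and then
Lemma~\ref{lem:mom}(i) gives
\[
2g(1+w)\ge\frac2{2-\gamma}(w-v)_+^2\ge\Big(1+\frac\gamma2\Big)(w^2-2vw).
\]
So $\Delta\ge v+\frac\gamma2w^2-3vw$. Finally $\max\{\tau_0^2,1-2w\}\le\tau^2\le1$, and
therefore
\[
Q\ge v-5vw+\tfrac12\gamma\tau_0^2w^2\ge v-Cv^2.\qquad\qed
\]

\section{Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:kh}}

\subsection{The upper bound}\label{sec:upper}

Under $\LAZY_p$, let $f=\sign(\sum_{i\le n}2^{-i}X_i)$. Let $f^\circ$ be the first nonzero
$X_i$, or $0$ if there is none. Then $f=f^\circ$ outside an event of probability
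$(1-p)^n$, and $\E[f^\circ\mid X_i]=(1-p)^{i-1}X_i$. Letting $n\to\infty$ gives
\begin{equation}\label{eq:upper}
\W^{\le1}[\LAZY_p]\le\sum_{i\ge1}p(1-p)^{2(i-1)}=\frac1{2-p}.
\end{equation}
Letting $p\to0$ gives $\W^{\le1}[\SYM]\le1/2$.

\subsection{Tests with nonincreasing slopes}

Fix a system $X$. An \emph{atom} is a pair $(i,y)$ with $y>0$ and $\Pr[|X_i|=y]>0$. It is
\emph{present} when $|X_i|=y$. Number the atoms $1,\dots,N$ in nondecreasing order of
$y$, with ties broken in a fixed way. For an atom $\alpha=(i,y)$, put
\[
V_\alpha=y^2\Pr[|X_i|=y],\qquad
A_\alpha=\E\big[|S|\,\mathbf 1\{\alpha\text{ is the last atom present}\}\big].
\]
Define
\begin{equation}\label{eq:J}
J(X)=\max_{\lambda_1\ge\dots\ge\lambda_N\ge0}\ \sum_{\alpha=1}^N
\big(2\lambda_\alpha A_\alpha-\lambda_\alpha^2V_\alpha\big).
\end{equation}
This quantity does not change when $X$ is rescaled.

\begin{lemma}\label{lem:WJ}
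$\W(X)\ge J(X)\ge(\E|S|)^2/\E S^2$.
\end{lemma}

\begin{proof}
For the second inequality, take constant slopes. For the first, let $f=\sign(S)$ and
$L=\sum_i\lambda_{\alpha(i)}X_i$, where $\alpha(i)$ is the atom of $X_i$ that is present.
The term is $0$ if $X_i=0$. Then $\E L^2=\sum_\alpha\lambda_\alpha^2V_\alpha$.

Condition on all the $|X_i|$, and let $\alpha$ be the last atom present. Since $f$ is
nondecreasing in each variable, every $fX_i$ has nonnegative conditional mean. Also
$\lambda_{\alpha(i)}\ge\lambda_\alpha$. So the conditional mean of $fL$ is at least that
of $\lambda_\alpha fS=\lambda_\alpha|S|$. Hence
$\E[fL]\ge\sum_\alpha\lambda_\alpha A_\alpha$, and \eqref{eq:test} applies.
\end{proof}

\subsection{Inserting the largest atom}

Rescale and relabel so that atom $N$ is $(1,1)$. Then $|X_i|\le1$ for all $i$. Put
\[
h=\Pr[|X_1|=1],\qquad v=\E X_1^2\ge h.
\]
If $h<1$, let $X^-$ be $X$ conditioned on $|X_1|\neq1$. This is a system with atoms
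$1,\dots,N-1$.

\begin{lemma}\label{lem:step}
If $h<1$, then
\[
J(X)-\tfrac12\ \ge\ (1-h)^2\big(J(X^-)-\tfrac12\big)+\tfrac12\kappa h^2
\]
with $\kappa=c_0(1-v)$. If atom $N$ is the only atom of $X_1$, this also holds with
$\kappa=1-Ch$.
\end{lemma}

\begin{proof}
For $0<\eta\le h$, let $X^\eta$ be the system whose first variable is a uniform sign with
probability $\eta$, and is distributed as $X_1^-$ otherwise. The other variables are
unchanged. Thus $X^h=X$. Let $Z=\E\max\{1,|S-X_1|\}$, which does not depend on $\eta$. A
superscript $-$ refers to $X^-$. The coefficients in \eqref{eq:J} for $X^\eta$ are
\[
A_N=\eta Z,\qquad V_N=\eta,\qquad A_\alpha=(1-\eta)A_\alpha^-\quad(\alpha<N).
\]
For $\alpha<N$, we have $V_\alpha=(1-\eta)V_\alpha^-$ if $\alpha$ is an atom of the first
variable, and $V_\alpha=V_\alpha^-$ otherwise. Let
$v_\eta=\E(X_1^\eta)^2$. It is nondecreasing in $\eta$, so $v_\eta\le v$.

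\medskip
\noindent{\bf Step 1: The last slope is large.}
Fix $\eta$, and let $\lambda$ attain the maximum for $X^\eta$. We claim that
\begin{equation}\label{eq:slope}
2\lambda_NZ-\lambda_N^2(1-v_\eta)\ge1+\kappa\eta.
\end{equation}
Let $\alpha$ be the first index with $\lambda_\alpha=\lambda_N$. The slopes
$\lambda_\alpha,\dots,\lambda_N$ can be raised together by a small amount. So optimality
gives
\[
\lambda_N\sum_{\beta\ge\alpha}V_\beta\ge\sum_{\beta\ge\alpha}A_\beta.
\]
Also $\lambda_N\le A_N/V_N=Z$, since otherwise it would pay to lower $\lambda_N$.

Let $\bar X_i=X_i^\eta$ when the atom of the $i$th variable that is present has index at
least $\alpha$, and let $\bar X_i=0$ otherwise. These variables are independent,
symmetric and bounded by $1$. Let $\bar K,\bar V,\bar v,\bar g,\bar\tau$ be their
parameters in Theorem~\ref{thm:kh}. Then $\bar V=\sum_{\beta\ge\alpha}V_\beta$ and
$\eta\le\bar v\le v_\eta$. Given all the absolute values and all the $\bar X_i$, each
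$X_i^\eta-\bar X_i$ has mean zero. Jensen's inequality therefore gives
\[
\sum_{\beta\ge\alpha}A_\beta\ge\bar K,\qquad Z\ge1+\bar g.
\]
Hence $\bar\tau\le\lambda_N\le Z$. The function $t\mapsto2tZ-t^2(1-v_\eta)$ increases on
$[0,Z]$. So the left side of \eqref{eq:slope} is at least
$2\bar\tau(1+\bar g)-\bar\tau^2(1-\bar v)$. By Theorem~\ref{thm:kh}(a), this is at least
\[
1+c_0\bar v(1-\bar v)\ge1+c_0(1-v)\eta.
\]
If $N$ is the only atom of $X_1$, then $\bar v=\eta$, and Theorem~\ref{thm:kh}(b) gives
the bound $1+(1-Ch)\eta$. This proves \eqref{eq:slope}.

\medskip
\noindent{\bf Step 2: A differential inequality.}
Put $\Phi(\eta)=J(X^\eta)/(1-\eta)^2$. The substitution $\lambda=(1-\eta)\mu$ shows that
$\Phi(\eta)$ is the maximum, over $\mu_1\ge\dots\ge\mu_N\ge0$, of
\[
G(\eta,\mu)=2\sum_{\alpha<N}\mu_\alpha A_\alpha^-
-\sum_{\alpha\le N}\mu_\alpha^2V_\alpha+\frac{2\eta}{1-\eta}\,\mu_NZ.
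\]
The maximizers are bounded on compact subsets of $(0,h]$, so $\Phi$ is continuous there.
Let $\sum'$ range over the atoms $\alpha<N$ of the first variable. At a maximizer,
\begin{align*}
(1-\eta)^3\,\partial_\eta G
&=\sideset{}{'}\sum_\alpha\lambda_\alpha^2V_\alpha-(1-\eta)\lambda_N^2+2\lambda_NZ\\
&\ge(v_\eta-\eta)\lambda_N^2-(1-\eta)\lambda_N^2+2\lambda_NZ\ \ge\ 1+\kappa\eta,
\end{align*}
by \eqref{eq:slope}. So the lower right derivative of $\Phi$ on $(0,h)$ is at least
$(1+\kappa\eta)/(1-\eta)^3$.

Using the optimal slopes for $X^-$ together with $\lambda_N=0$, we see that
$\liminf_{\eta\to0}\Phi(\eta)\ge J(X^-)$. Integration now gives
\[
\frac{J(X)}{(1-h)^2}\ge J(X^-)+\frac1{2(1-h)^2}-\frac12+\frac{\kappa h^2}{2(1-h)^2},
\]
which is the lemma.
\end{proof}

We can now show that
\begin{equation}\label{eq:half}
J(X)\ge\tfrac12\quad\text{for every system }X,
\end{equation}
by induction on $N$. If $h=1$, use Lemma~\ref{lem:WJ} and Corollary~\ref{cor:sz}. This
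includes the case $N=1$, since $S\neq0$. If $h<1$, use Lemma~\ref{lem:step}. Together
with Lemma~\ref{lem:WJ}, Fact~\ref{fact:red} and Section~\ref{sec:upper}, this proves
Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:third}: Arbitrary product distributions}

The calculation below is a version of the identity behind Lehmann's two-sample statistic
\cite{Le}.

Let $f=\sign(\sum_iX_i-\theta)$ and fix $R\subseteq[n]$. Put $Y=\sum_{i\in R}X_i$ and
$Y'=\sum_{i\notin R}X_i$, and let $\varphi=\E[f\mid Y]$ and $\varphi'=\E[f\mid Y']$.
Realize $Y$ as a nondecreasing function of a variable $U$ that is uniform on $[-1,1]$ and
independent of $Y'$. Given $Y'$, the function $f$ is nondecreasing in $U$ with mean
$\varphi'$. So $f=\sign(U+\varphi')$ almost surely, and
$\E[\varphi U]=\E[fU]=\frac12(1-\E\varphi'^2)$. Consequently
\[
(\E f)^2\le\E(\varphi-U)^2=\E\varphi^2+\E\varphi'^2-\tfrac23.
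\]
Now average over a uniformly random $R$. Both $\E\varphi^2$ and $\E\varphi'^2$ have
average $\sum_k2^{-k}\W^k[f]$. Hence
\[
\W^{\le1}[f]+\sum_{k\ge2}2^{1-k}\W^k[f]\ge\frac23.
\]
The weights sum to $1$, so the left side is at most
$\W^{\le1}[f]+\frac12(1-\W^{\le1}[f])$. This gives $\W^{\le1}[f]\ge1/3$.

On the uniform cube we may assume that $f$ is odd, by the proof of Fact~\ref{fact:red}.
Then $\W^2[f]=0$, so the factor $\frac12$ improves to $\frac14$. This gives
$\W^{\le1}[f]\ge5/9$.\qed

\section{Proof of Theorem~\ref{thm:gain}: The gain over $1/2$}

For $p\le1/2$ we have $\LAZY_p\subseteq\SYM_p$, so the upper bounds follow from
\eqref{eq:upper}. For $p>1/2$, majority functions give
$\W^{\le1}[\SYM_p]\le2/\pi<1/(2-p)$.

Lemma~\ref{lem:step} gains an amount of order $h^2$ for each atom, except when $v$ is
close to $1$. We deal with that case first.

\subsection{A dominant variable}

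\begin{lemma}\label{lem:struct}
Consider a sequence of families as in Theorem~\ref{thm:kh}, with $v\to1$ and
$\limsup K^2/V\le1/2$. After relabeling, $\E X_2^2\to1$ and $\sum_{j\ge3}\E X_j^2\to0$.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:kh}. We have
$K\ge1+g-\E(1-x)\ge v(1+g)$ and $V\le1+V'$. Corollary~\ref{cor:sz}, applied with a
uniform sign in place of $X_1$, gives
\[
\frac{K^2}{v^2V}\ge\frac{(1+g)^2}{1+V'}\ge\frac12+\frac{c_0}2\min\{1,g\}.
\]
So $g\to0$ and $V'\to1$. By Lemma~\ref{lem:mom}(ii),
$\E(s^2-1)_+\le g(2+\sigma)\to0$. Since $\E s^2\to1$, it follows that $\E|s^2-1|\to0$.
The sixth moments of $s$ are bounded, so $\Var(s^2)\to0$.

Put $v_j=\E X_j^2$. Expanding the square gives
\[
\Var(s^2)\ge2\sum_{j\ge2}v_j(V'-v_j)\ge2V'\big(V'-\max_{j\ge2}v_j\big),
\]
and the lemma follows.
\end{proof}

The next proof conditions on the two dominant signs, as is done for the uniform cube in
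\cite{DDS,FW}. Here the function left after conditioning is an LTF of variables that need
not be symmetric, so we need Theorem~\ref{thm:third}.

\begin{lemma}\label{lem:dom}
There are absolute constants $\delta,c_1\in(0,1/4)$ such that every system with all
$|X_i|\le1$ and $\E X_1^2>1-\delta$ has $\W(X)\ge\frac12+c_1$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of systems with $v\to1$ and $\limsup\W(X)\le1/2$. By
Lemma~\ref{lem:WJ}, Lemma~\ref{lem:struct} applies to it. Write $X_i=\epsilon_iR_i$ for
$i=1,2$, with $R_i=|X_i|$ and independent uniform signs $\epsilon_i$. Regard
$(\epsilon_i,R_i)$ as a single variable. Put $T=\sum_{j\ge3}X_j$ and $f=\sign(S)$.

Let $\tilde f=\epsilon_1$ if $\epsilon_1=\epsilon_2$, and let $\tilde f=f$ otherwise. Then
$\Pr[f\ne\tilde f]\le\Pr[|T|\ge R_1+R_2]\to0$. So it suffices to show that
$\W^{\le1}[\tilde f]\ge\frac12+\frac1{24}$.

Let $\phi=\sign(R_1-R_2+T)$. Let $\phi_1,\phi_2$ be its conditional means given $R_1$ and
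given $R_2$. For $j\ge3$ and real $y$, let $\phi_j(y)$ be its mean when $X_j$ is set to
$y$. Since $f$ is odd,
\[
\E[\tilde f\mid\epsilon_1,R_1]=\tfrac12\epsilon_1(1+\phi_1),\qquad
\E[\tilde f\mid\epsilon_2,R_2]=\tfrac12\epsilon_2(1-\phi_2),
\]
\[
\E[\tilde f\mid X_j]=\tfrac14\big(\phi_j(X_j)-\phi_j(-X_j)\big)\quad(j\ge3).
\]
For $j\geq3$ the function $\phi_j$ is nondecreasing and $X_j$ is symmetric, so
\[
\Var\phi_j(X_j)\le\E\big(\phi_j(X_j)-\phi_j(0)\big)^2
\le\tfrac12\E\big(\phi_j(X_j)-\phi_j(-X_j)\big)^2.
\]
Adding up, and applying Theorem~\ref{thm:third} to $\phi$, we get
\begin{align*}
\W^{\le1}[\tilde f]
&\ge\frac12+\frac{(\E\phi)^2}2+\frac{\Var\phi_1+\Var\phi_2}4
+\frac18\sum_{j\ge3}\Var\phi_j(X_j)\\
&\ge\frac12+\frac18\W^{\le1}[\phi]\ \ge\ \frac12+\frac1{24}.\qedhere
\end{align*}
\end{proof}

\subsection{The class $\SYM_p$}

By Fact~\ref{fact:red} we may consider a system $X$ in $\SYM_p$. Define $X^{(1)}=X$ and
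$X^{(k+1)}=(X^{(k)})^-$. Let $h_k$ and $v_k$ be the parameters $h$ and $v$ of $X^{(k)}$,
after rescaling its largest atom to $1$. Conditioning only raises the probabilities of
the remaining values, so $h_k\ge p$.

Stop at the first $m$ with $v_m>1-\delta$. Such an $m$ exists, because atoms can be
removed until $h_k=1$, and then $v_k=1$. Put $P_k=\prod_{l<k}(1-h_l)$.
Lemma~\ref{lem:step} and \eqref{eq:half} give
\[
\W(X)-\frac12\ge\frac{c_0\delta}2\sum_{k<m}P_k^2h_k^2
\ge\frac{c_0\delta p}4\sum_{k<m}P_k^2(2h_k-h_k^2)=\frac{c_0\delta p}4(1-P_m^2).
\]
If $P_m^2\le1-c_1$, the right side is at least $c_0c_1\delta p/4$. Otherwise,
Fact~\ref{fact:cond} and Lemma~\ref{lem:dom} give
\[
\W(X)\ge P_m^2\,\W(X^{(m)})\ge(1-c_1)\Big(\frac12+c_1\Big)\ge\frac12+\frac{c_1}4.
\]
In both cases $\W(X)\ge\frac12+cp$, with $c=c_0c_1\delta/4$.

\subsection{The class $\LAZY_p$}

Let $p\le1/2$, and take the system given by Fact~\ref{fact:red}. Each nonzero variable
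other than $X_0$ has a single atom, of probability $p$. Remove atoms from the top until
the atom of $X_0$ is last, and rescale so that $|X_0|=1$. Every other variable now has
variance at most $1/2$. By Lemmas~\ref{lem:struct} and~\ref{lem:WJ}, this system has
$J\ge\frac12+c_2$ for an absolute constant $c_2>0$.

Now put the removed atoms back one at a time. By the second part of
Lemma~\ref{lem:step}, each insertion changes $e=J-\frac12$ to at least
$(1-p)^2e+\frac12(1-Cp)p^2$. This increasing affine map has fixed point
$(1-Cp)p/(4-2p)$. Hence
\[
\W(X)-\frac12\ge\min\Big\{c_2,\ \frac{(1-Cp)p}{4-2p}\Big\},
\]
which is $p/4-O(p^2)$ for small $p$. With \eqref{eq:upper}, this completes the proof of
Theorem~\ref{thm:gain}.\qed

\end{document}
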